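# Azimuthal instabilities of solitary waves and vortices in the 2D Soler model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the fundamental solitary waves of the two-dimensional Soler model are unstable at small frequency $\omega$, for every power nonlinearity. Each azimuthal harmonic $q\ge2$ eventually carries a growing oscillatory mode. Its eigenvalue is $-2i\omega(q+d)+o(\omega)$, where $d$ is the root of $d^3-3d=2q$ in the upper half-plane. The number of unstable eigenvalues therefore diverges as $\omega\to0$, and their leading asymptotics do not depend on the power. For integer powers we deduce nonlinear orbital instability. For powers up to the quintic one, we also construct vortices of all large vorticities $S$ at every frequency in $(0,1)$, and prove that they have at least $cS$ unstable harmonics.

*Introduction.* For ground states of the nonlinear Schrödinger equation (NLS), linear stability is decided by the slope of the charge [1]. The nonlinear Dirac equation has a strongly indefinite energy, and its unstable eigenvalues need not be real. The standard example is the Soler model [2], in which the self-interaction is scalar.

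Cuevas-Maraver, Kevrekidis, Saxena, Comech and Lan [3] computed the spectrum of the 2d model numerically. In the cubic case, they found that the waves of vorticity $S=0$ lose stability at $\omega\approx0.121$ through the harmonic $q=2$, followed at lower frequencies by $q=3$ and $q=4$. The quintic case has a similar threshold at $\omega\approx0.312$. The vortices they examined, $S=1,2$, were unstable throughout.

Rigorous results have covered other regimes. Near the nonrelativistic limit $\omega\to1$, charge-supercritical powers give a real instability [4], while critical and slightly subcritical powers give spectral stability [5]. More is known in 1d [6,7], and the 3d spectral problem has been reduced to radial systems [8]. Cubic line solitary waves are transversely unstable [9]. To our knowledge, neither of the oscillatory instabilities seen in [3] has been proved.

Here we prove the first of them, show that it extends to all harmonics $q\ge2$ and all powers, and find the leading term of the eigenvalues in closed form. We prove the second for large vorticity at every frequency, following the strategy that Mizumachi [10] used for NLS vortices.

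*Theoretical Setup.* The model is
$$
\begin{aligned}
i\partial_t\psi_1&=-e^{-i\theta}(i\partial_r+r^{-1}\partial_\theta)\psi_2+f\psi_1,\\
i\partial_t\psi_2&=-e^{i\theta}(i\partial_r-r^{-1}\partial_\theta)\psi_1-f\psi_2,
\end{aligned}\tag{1}
$$
with $f=1-s^k$, $s=|\psi_1|^2-|\psi_2|^2$ and $k>0$. All stationary states below have $s>0$ for $r>0$. They have the form $\psi=e^{-i\omega t}\phi$, where $\phi=(v(r)e^{iS\theta},\,iu(r)e^{i(S+1)\theta})^T$ and $v,u$ are real. Set
$$
P=\sqrt r\,(v+u),\quad M=\sqrt r\,(v-u),\quad \kappa=S+\tfrac12,\quad A=\frac\kappa r+\omega,\quad B=\frac\kappa r-\omega .
$$
The stationary equations become
$$
P'=-fP+AM,\qquad M'=fM+BP,\qquad s=PM/r.\tag{2}
$$
By a *ground state* we mean a solution with $S=0$ that is regular at the origin, decays at infinity, and satisfies $v>u>0$ for $r>0$. We do not assume uniqueness.

Now perturb $P$ and $M$. After complexification, take the real parts of the perturbations to be $(p_+,m_+)e^{i(q\theta-\nu t)}$, and $i$ times their imaginary parts to be $(p_-,m_-)e^{i(q\theta-\nu t)}$. Linearizing (1) gives
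$$
\begin{aligned}
p_+'&=-fp_++Am_++\alpha m_-+wP, & p_-'&=-fp_-+Am_-+\alpha m_+,\\
m_+'&=fm_++Bp_++\beta p_--wM, & m_-'&=fm_-+Bp_-+\beta p_+,
\end{aligned}\tag{3}
$$
where
$$
\alpha=\frac qr+\nu,\qquad \beta=\frac qr-\nu,\qquad w=ks^k\sigma,\qquad \sigma=\frac{p_+}P+\frac{m_+}M .
$$
Let $\mathcal A_q$ be the linearization operator restricted to the harmonic $q$. Then $\lambda=-i\nu$ is an eigenvalue of $\mathcal A_q$ exactly when (3) has a nonzero solution in $L^2(dr)$. Linear instability means $\operatorname{Re}\lambda=\operatorname{Im}\nu>0$.

*Analytical results.* We start with $S=0$. For an integer $q\ge2$, put
$$
\lambda_q=2\sqrt3\,\sinh\gamma_q-2i\,(q-\cosh\gamma_q),\qquad \gamma_q=\tfrac13\operatorname{arcosh}q.\tag{4}
$$

**Theorem 1.** *Let $k>0$. Ground states exist for all $\omega\in(0,1)$. Fix $q\ge2$ and a compact neighborhood $\mathcal K\subset\{\operatorname{Re}\lambda>0\}$ of $\lambda_q$. There is $\omega_0>0$ such that, for every ground state with $\omega<\omega_0$, the operator $\mathcal A_q$ has exactly one eigenvalue in $\omega\mathcal K$. This eigenvalue is $\omega\lambda_q+o(\omega)$ as $\omega\to0$.*

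For example, $\lambda_2\approx1.570-1.804\,i$. For large $q$ one has $\operatorname{Re}\lambda_q\sim\sqrt3\,(2q)^{1/3}$. Hence both the number of unstable eigenvalues and the ratio of the largest growth rate to $\omega$ tend to infinity as $\omega\to0$.

**Corollary.** *Let $k$ be a positive integer and let $\omega$ be small. For every ground state $\phi$ there is a neighborhood of $\{e^{i\gamma}\phi(\cdot-x_0):\gamma\in\mathbb R,\ x_0\in\mathbb R^2\}$ in $H^2(\mathbb R^2)$ that is left by solutions of (1) starting arbitrarily close to $\phi$.*

The proof also identifies the mechanism. At low frequency the ground state is a disc of radius $R=1/(2\omega)$ inside which the effective mass $f$ nearly vanishes. The charge sits in an edge layer of width $O(1)$ and circulates at almost the speed of light, like a chiral mode on a domain wall [11]. Deformations of this edge obey
$$
d^3-3d-2q=0,\qquad d=R\nu-q.\tag{5}
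$$
At $q=1$ the double root $d=-1$ gives $\nu=0$, as translation invariance requires. For $q\ge2$ it splits into a complex pair. The closest analogue known to us is the cubic dispersion relation of Carter and Martin [12] for thin current-carrying string loops. Equation (5) is derived here directly from the field equation.

We turn next to vortices.

**Theorem 2.** *Let $0<k\le2$ and $\omega\in(0,1)$. There are constants $0<c_1<c_2$ and $c_3>0$ with the following property. For every sufficiently large $S$, there is an exponentially localized vortex of frequency $\omega$ and vorticity $S$ such that, for every integer $q\in[c_1S,c_2S]$, the operator $\mathcal A_q$ has an eigenvalue with $\operatorname{Re}\lambda\ge c_3$.*

All proofs are given in the supplementary material.

*Conclusions and Future Challenges.* The three unstable harmonics found in [3] are the beginning of an infinite sequence, governed by the same cubic for every power. Ring vortices of large vorticity are unstable at every frequency, with growth rates that stay bounded away from zero as $S\to\infty$.

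Our compactness arguments give no numerical value for $\omega_0$ or for the smallest admissible $S$. They do not prove the stability observed in [3] at intermediate frequencies, nor the instability of the $S=1,2$ vortices. It would also be of interest to follow (4) when $q$ grows with $1/\omega$, which would locate the fastest mode.

---

# Supplementary material

We write $G(s)=s-s^{k+1}/(k+1)$, $\rho=P/M$ and $W=B\rho-A/\rho$. By (2),
$$
\frac{\rho'}\rho=-2f-W,\qquad \frac{s'}s=B\rho+\frac A\rho-\frac1r.\tag{S1}
$$
In Sections I–V we take $S=0$ and $R=1/(2\omega)$. Then $B$ changes sign at $r=R$, the condition $v>u>0$ gives $\rho>1$, and
$$
s'/s=(1-1/\rho)(B\rho-A).\tag{S2}
$$

## I. Existence of ground states

We adapt the 3d shooting argument of Cazenave and Vázquez [13] to the system
$$v'=-(f+\omega)u,\qquad (ru)'=r(\omega-f)v.$$
It has the constant solution $v_*=(1-\omega)^{1/(2k)}$, $u=0$. If $v(0)>v_*$, then $u'(0)>0$. Let $\mathcal S$ be the set of $v(0)>v_*$ for which $u$ has a first positive zero $r_*$, with $s>0$ on $[0,r_*]$.

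This zero is simple, since otherwise the solution would be constant. Thus $\mathcal S$ is open and $f>\omega$ at $r_*$. The set $\mathcal S$ is nonempty because the linearization at $v_*$ gives $u\propto J_1(cr)$.

Solutions in $\mathcal S$ have $\rho\le C$ wherever $s'\le0$ on $(0,r_*)$. Indeed, by (S2), a large value of $\rho$ at such a point forces $r\ge R-o(1)$. Then $(1/\rho)'\le2/\rho+B$ drives $1/\rho$ to zero before $u$ can vanish, which is impossible.

By (S1), this bound keeps $s$ away from zero on bounded intervals. It also bounds $v$ on $[0,r_*]$. At an interior maximum of $v$ we have $f=-\omega$ and $s'\le0$. A maximum at the origin requires $f\ge-\omega$ there, and $v$ decreases just before $r_*$.

Consequently $\sup\mathcal S$ is finite and lies outside $\mathcal S$. As $v(0)\to\sup\mathcal S$ within $\mathcal S$, we must have $r_*\to\infty$. The limiting solution is bounded and satisfies $v>u>0$ for all $r>0$.

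For $r>R$, $s$ decreases to a limit $s_\infty$. Suppose that $s_\infty>0$. If $f(s_\infty)>\omega$, then $ru$ becomes negative. If $f(s_\infty)\le\omega$, then $u\ge c/r$ for $r>R$, and (S2) gives $s'/s\le-c/r$. Both cases are impossible. So $f\to1$, and $(v+u)'\le-(f-\omega)(v+u)$ gives exponential decay.

## II. Ground states at low frequency

It suffices to prove Theorem 1 along a subsequence of an arbitrary sequence of ground states with $R\to\infty$. We pass to subsequences freely, and constants are independent of $R$. Put
$$
z=\frac rR,\quad x=r-R,\quad r_1=R-1,\quad g=-f,\quad y=\frac{\rho s}{2Rr},\quad h=\ln\frac{B\rho}A\ \ (r<R).
$$
A dot denotes $d/dz$. For $z$ bounded away from zero, (S1) reads
$$
s'=-xy+O(s/R),\qquad y'/y=-2f+O(1/R).\tag{S3}
$$
For $z<1$ we have $\rho=e^h(1+z)/(1-z)$ and
$$
RW=\frac{\sinh h}z+\cosh h,\qquad \dot h+RW+\frac2{1-z^2}=2Rg.\tag{S4}
$$

**Lemma 1.** *Along a subsequence, the following hold.*

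*(a) $(s,y)$ converges locally uniformly in $x\in\mathbb R$ to a positive solution of*
$$s'=-xy,\qquad y'=-2fy,\tag{S5}$$
*which has $s>1$ for $x\le0$.*

*(b) There is $L$ such that $f\ge\frac12$, $\frac14<-B\rho<2$ and $s+y\le Ce^{-x/5}$ for $x\ge L$.*

*(c) On $(0,r_1]$ we have $h\ge0$, $s'\ge0$ and $3/(2R)\le g\le C$.*

*(d) For each $z_1<1$, $s\to1$ and $h/z\to0$ uniformly on $(0,z_1]$. Also $2Rg\to1+2/(1-z^2)$ locally uniformly on $(0,1)$.*

*(e) For each $z_0\in(0,1)$, on $I=[z_0R,r_1]$,*
$$
\frac1R\le W\le C\min\Big(1,\frac\rho R\Big),\qquad \frac1{1-z}\le\rho\le CR^2g,
$$
$$
\int_r^{r_1}\frac g\rho\,dr\le C(1-z),\qquad \int_Ig\,dr\le C\ln R,\qquad \int_I|x|y\,dr\le C .
$$

*Proof. Step 1: the exterior.* Since $u'(0)\ge0$, we have $f\le\omega$ at the origin. Let $R+x_w$ be the last radius at which $f=\frac12$. For $x>0$, the function $\tau=-B\rho=xy/s$ satisfies
$$
\frac{\tau'}\tau=\tau-2f+\frac R{rx}+\frac A\rho .
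$$
If $\tau$ reached $2$, it would blow up. If $\tau\le\frac14$ at some $x\ge x_1:=\max(4,x_w)$, it would tend to zero, contradicting $\tau>|B|$. Hence $\tau<2$ for $x>0$, and $\tau>\frac14$ for $x\ge x_1$.

*Step 2: location of the edge.* Suppose that $x_w<-1$. At $x_w$ we have $s'\le0$, so $\rho\le A/B<2R$. On $[x_w,-1]$, $\rho$ decreases whenever $\rho\ge2R$. On $[-1,4]$ we have $\rho'/\rho\le3$. Thus $\tau=O(1/R)$ at $x=4$, contradicting Step 1.

Suppose next that $x_w\to\infty$. Centered at $x_w$, the pair $(s,\tau)$ converges to a solution of $s'=-\tau s$, $\tau'=\tau(\tau-2f)$. The first integral $s\tau-2G(s)$ vanishes at $+\infty$. So the limit satisfies $s'=-2G(s)$, and $f\to-k$ at $-\infty$.

There are therefore points $x'\to\infty$ at which $f\le-k/2$ and $y=s\tau/x'\to0$. Since $s$ decreases for $x>0$, $y$ increases on $[0,x']$. Hence $f\le-k/2$ and $y=o(1)$ at $x=0$.

Continue to the left. As long as $f\le-k/4$ and $x\ge-\sqrt R$, (S3) gives $y\le o(1)e^{kx/4}$, and $\ln s$ changes by $o(1)$. So $f\le-k/4$ persists down to $x=-\sqrt R$. There $y\le e^{-k\sqrt R/4}$, contradicting $y\ge s/(2R^2)$. Thus $x_w$ is bounded, and (b) follows from $s'/s=-\tau+O(1/R)$.

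*Step 3: the limit and monotonicity.* On $[x_w,x_1]$ we have $s'/s\ge-3$. So $(s,y)$ has a positive subsequential limit at $x_1$, and converges to a solution of (S5) wherever that solution exists and is positive. The limit satisfies
$$2G(s)=xy+\int_x^\infty y .$$
This bounds $s$ for $x\ge0$, so the limit extends slightly past $x=0$. In particular $s'>0$, and hence $h>0$, at a fixed point $x=-\epsilon\in(-1,0)$ when $R$ is large.

The function $h$ has no negative local minimum. At such a point, differentiating (S4) would give
$$
\ddot h-\frac{\sinh h}{z^2}+\frac{4z}{(1-z^2)^2}=2R\dot g,
$$
whose left side is positive and whose right side is negative by (S2). Since $h=0$ at the origin, $h\ge0$ and $s'\ge0$ on $(0,R-\epsilon]$. Letting $z\to0$ in (S4) gives $2Rg\ge3$ at the origin. This proves (c). It also confines the limiting $s$ to $[1,C]$ for $x<0$, where it is strictly increasing. This proves (a).

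*Step 4: the interior.* We have $P'/P\ge g$, $P(r_1)^2\le CR^3$, and $P\ge1$ on $[1,r_1]$. So $\int_1^{r_1}g\le C\ln R$, and monotonicity gives $s\to1$ on $[0,z_1]$. By (S2),
$$\dot s/s=R(e^h-1)(A-Be^{-h})\ge e^h-1 .$$
Hence $e^h-1\to0$ in $L^1(0,z_1)$. By (S4), $2Rg\to1+2/(1-z^2)$ in distributions on $(0,1)$.

Since $g$ is monotone, this convergence is locally uniform, and $2Rg\le1+2/(1-z^2)+o(1)$ on all of $[0,z_1]$. Then (S4) gives $\dot h\le o(1)$, which proves (d).

*Step 5: the remaining bounds.* The lower bounds on $W$ and $\rho$ follow from $h\ge0$. Integrating (S3) bounds $\int_I|x|y$. By (S3), $y$ varies by a bounded factor on unit intervals. Therefore $|x|y\le C$ and
$$cy-C/R\le s(r)-s(r-1)\le Cg.$$
These inequalities, together with $W\le B\rho=|x|y/s$, give the upper bounds on $W$ and $\rho$. Finally, integrate $2g/\rho\le B-(1/\rho)'$. ∎

## III. The linearized problem inside the disc

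Fix $q\ge2$, and let $\Lambda=R\nu$ range over a compact subset of the upper half-plane. In the variables
$$Z=(a,\sigma,b,j),\qquad a=p_+/P,\quad b=Rp_-/P,\quad j=Rm_-/P,$$
system (3) becomes
$$
\begin{aligned}
a'&=ks^k\sigma+\frac A\rho(\sigma-2a)+\frac\alpha Rj, & b'&=Aj-\frac A\rho b+\frac{R\alpha}\rho(\sigma-a),\\
\sigma'&=W(2a-\sigma)+\frac{\alpha j+\beta\rho b}R, & j'&=\Big(2f-\frac A\rho\Big)j+Bb+R\beta a .
\end{aligned}\tag{S6}
$$
The indicial exponents of (3) at $r=0$ are $\pm(q+\frac12)$ and $\pm(q-\frac12)$. The solutions that are square integrable near $0$ therefore form a two-dimensional space $\mathcal E_0$, and satisfy $Z=O(r^{q-1})$. Since $\nu\notin\mathbb R$, the solutions that are square integrable near infinity also form a two-dimensional space $\mathcal E_\infty$. Both spaces depend analytically on $\Lambda$.

**Lemma 2.** *There is $z_0\in(0,1)$ such that, for large $R$, every $Z\in\mathcal E_0$ satisfies*
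$$
\|Z\|:=\sup_I\Big(\frac{|a|}g+|b|+|j|\Big)\le C\big(|a(r_1)|+|b(r_1)|\big),\qquad |\sigma|\le Cg\|Z\|\ \text{ on } I.
$$

*Proof. Step 1: the origin.* Put $\Sigma=R\sigma$, $\Theta=R(2a-\sigma)$, $\Phi=b+\rho j$ and $X=b-\rho j$. Then
$$
\begin{aligned}
\dot\Sigma&=RW\Theta+\Xi\Phi-\Omega X, & \dot\Theta&=-V\Theta-\Xi X+\Omega\Phi+2Rks^k\Sigma,\\
\dot\Phi&=RWX+\Xi\Sigma-\Omega\Theta, & \dot X&=-VX-\Xi\Theta+\Omega\Sigma,
\end{aligned}\tag{S7}
$$
where $V=R(A/\rho+B\rho)$, $\Xi=\frac R2(\alpha/\rho+\beta\rho)$ and $\Omega=\frac R2(\alpha/\rho-\beta\rho)$. By Lemma 1(d), for $z\le\frac12$,
$$
RW=1+o(1),\quad V=\frac1z+O(z),\quad \Xi=\frac qz+O(z),\quad \Omega=\Lambda-2q+O(z^2)+o(1).
$$
The substitution $\Psi=\Phi-(\Lambda-2q)zX/q$ removes the leading part of $\Omega$ from the two equations on the left. Define
$$
\mathcal F=\operatorname{Re}\big(z\Sigma\bar\Theta+z\Psi\bar X+\Sigma\bar\Psi\big),\qquad
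\mathcal N=z(|\Theta|^2+|X|^2)+\frac{|\Sigma|^2+|\Psi|^2}z .
$$
In $\dot{\mathcal F}$ the terms $\pm q\Psi\bar\Theta$ and $\pm q\Sigma\bar X$ cancel, leaving
$$
\begin{aligned}
\dot{\mathcal F}={}&z(|\Theta|^2+|X|^2)+\frac qz(|\Sigma|^2+|\Psi|^2)+\operatorname{Re}(\Theta\bar\Psi+\Sigma\bar X)\\
&+2zRks^k|\Sigma|^2+\big(O(z)+o(1)\big)\mathcal N .
\end{aligned}
$$
The mixed term is at most $\mathcal N/2$ in modulus. Fix $z_0$ so small that $\dot{\mathcal F}\ge\mathcal N/4$ on $(0,z_0]$ for large $R$. Since $\mathcal F(0)=0$,
$$
\int_0^{z_0}\mathcal N\,dz\le4\mathcal F(z_0).\tag{S8}
$$

*Step 2: bounds on $\sigma$ and $b$.* Given $r\in I$, let $J=[r-1,r]$ if this interval lies in $I$. Otherwise let $J$ be the first unit interval of $I$, on which $g\asymp1/R$. Write $\delta=g(r)\|Z\|$. By Lemma 1(c,e), on $J$,
$$
\sigma'=-W\sigma+O(\delta),\qquad a'=(ks^k+A/\rho)\sigma+O(\delta),\qquad a=O(\delta).
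$$
Solve the first equation starting from $r$, substitute into the second, and integrate over $J$. Since $W$ is real and bounded, this gives $|\sigma(r)|\le C\delta$.

It follows that $|b'|\le C(1/R+g/\rho)\|Z\|$. Hence
$$
|b(r)-b(r_1)|\le C(1-z)\|Z\|.\tag{S9}
$$

*Step 3: the interior limit.* Suppose the lemma fails. Then there is a sequence with $\Lambda$ convergent, $\|Z\|=1$, and $a(r_1),b(r_1)\to0$.

By Step 2, (S8) and Lemma 1(d), the unknowns in (S7) are bounded in $L^2_{\rm loc}(0,1)$. So $\Sigma,\Phi,X$ are bounded in $H^1_{\rm loc}$. Along a subsequence they converge locally uniformly, and $\Theta$ converges weakly. Dividing the $\Theta$-equation by $R$ shows that $\Sigma\to0$. With $\rho=(1+z)/(1-z)$, the limit satisfies
$$
\begin{aligned}
\Theta&=-(q/z+\Lambda)j-(q/z-\Lambda)\rho b,\\
\dot b&=\frac{(1+z)j-(1-z)b}{2z}-\frac{(q/z+\Lambda)\Theta}{2\rho},\\
\dot j&=\frac{(1-z)b-(1+z)j}{2z}-\frac{2j}{1-z^2}+\frac{(q/z-\Lambda)\Theta}2 .
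\end{aligned}
$$
In terms of $Y_1=(2-z)\rho b+(2+z)j$, $Y_2=z(\rho b-j)$ and $E=2\Lambda-q$, this is
$$
\dot Y_1=\frac{2Y_2}{z(1-z^2)}-E\Theta,\qquad \dot Y_2=\frac{2zY_1}{1-z^2}-q\Theta,\qquad 2z\Theta=EY_2-qY_1 .
$$
These equations imply
$$
\frac d{dz}\operatorname{Im}(z\bar\Theta Y_1)=-\operatorname{Im}E\,\Big[z|\Theta|^2+\frac{z^2|Y_1|^2+|Y_2|^2}{z(1-z^2)}\Big].\tag{S10}
$$

Near $z=0$ we have $|z\Theta Y_1|\le Cz\mathcal N$, and $\mathcal N$ is integrable by (S8). So $z\bar\Theta Y_1\to0$ along a sequence $z\to0$.

Near $z=1$, (S9) gives $b=O(1-z)$, so $Y_1,Y_2,\Theta$ are bounded. Then (S10) makes $|Y_1|^2/(1-z)$ integrable. Thus $z\bar\Theta Y_1\to0$ along a sequence $z\to1$ as well. Since $\operatorname{Im}E>0$, integrating (S10) shows that the limit vanishes identically.

*Step 4: uniform convergence up to the edge.* We now know that $\mathcal F(z_0)\to0$. By (S8), there are radii $r_2\in[z_0R/2,z_0R]$ with $Ra(r_2)\to0$. Put
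$$
\eta(r)=\int_{r_2}^r\Big[\frac A\rho(\sigma-2a)+\frac\alpha Rj\Big]dr .
$$
Then $b$, $j/\rho$ and $R\eta$ tend to zero uniformly on $[r_2,r_1]$. For $z\le z_1<1$ this follows from Step 3. The remaining interval contributes $O(1-z_1)$, by (S9) and Lemma 1(e).

Consider the real operator
$$
\mathcal L\zeta=-\Big(\frac{\zeta'}{ks^k}\Big)'-\frac{W\zeta'}{ks^k}+2W\zeta .
$$
It satisfies the maximum principle because $W>0$. Since $(a-\eta)'=ks^k\sigma$, (S6) gives
$$
\mathcal L(a-\eta)=-2W\eta-\frac{\alpha j+\beta\rho b}R=o(1)\,\frac\rho{R^2}.
$$
The function $g$ is a supersolution of the required size. Indeed, $g'/(ks^k)=s'/s$, and differentiating (S1) gives
$$
\mathcal Lg=W\Big(\frac1r-\frac{2A}\rho\Big)+\frac{(\rho-1)^2}{2\rho r^2}\ge\frac\rho{2R^2}.
$$
Here both factors in the first term are at least $1/R$, because $h\ge0$.

At both endpoints, $a-\eta=o(g)$. The maximum principle, applied to real and imaginary parts, yields $a=o(g)$ throughout $[r_2,r_1]$. Finally, the $j$-equation gives $|j|'\le-2g|j|+o(g)$, so $j\to0$ uniformly. Hence $\|Z\|\to0$, a contradiction. ∎

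## IV. The edge and the dispersion relation

*The exterior.* For $x\ge L$, Lemma 1(b) gives $R/2\le\rho\le CR^2$ and $\frac14\le-W\le3$. Thus (S6) has the form
$$
(a,b)'=O(s^k+R^{-1})|Z|,\qquad \sigma'=-W\sigma+O(|a|+|b|+|j|),\qquad j'=(2f-A/\rho)j+O(|a|+|b|),
$$
with $2f-A/\rho\ge\frac12$. Prescribe $(a,b)$ at $x=L$. Solve for $j$ and then $\sigma$ by integrating from infinity, and integrate $(a,b)$ forward. For $L$ and $R$ large, this is a contraction for $(a,b)$ in the supremum norm with weight $e^{-(x-L)/20}$.

Since $P'/P\le-\frac13$, the resulting two-dimensional space of solutions is $\mathcal E_\infty$. The coefficients of (S6) are bounded on $[-1,L]$, so
$$
|Z|\le Ce^{x/20}|Z(r_1)|\qquad(x\ge-1,\ Z\in\mathcal E_\infty).\tag{S11}
$$

*Matching.* Call $Z$ a *matched solution* if it lies in $\mathcal E_0$ for $r<r_1$ and in $\mathcal E_\infty$ for $r>r_1$, and if $a,\sigma,b$ are continuous at $r_1$. These are three conditions on four parameters, so nonzero matched solutions exist. Put $d=\Lambda-q$.

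**Lemma 3.** *For large $R$ there is a unique matched solution with $b(r_1)=1$. It is analytic in $\Lambda$ and satisfies $|Z(r_1\pm)|\le C$. Moreover, $b\to1$ and $j\to-d^2$ locally uniformly in $x$, uniformly in $\Lambda$.*

*Proof.* Take any sequence of matched solutions with $\Lambda$ convergent and $|Z(r_1-)|+|Z(r_1+)|=1$. A subsequence converges, on each side of $x=-1$, to a solution of
$$
a'=ks^k\sigma,\qquad (s\sigma)'=2s'a-2d\,yb,\qquad b'=0,\qquad (yj)'=-d\,ya,
$$
where $(s,y)$ now solves (S5). The limit is nonzero. By Lemma 2 and (S11), it is bounded on the left and $O(e^{x/20})$ on the right.

Since $s''=-y-2fs'$, the first two equations have the solution $a=-2d\,bf$, $s\sigma=2d\,bs'$. We claim that there is no other with these bounds. Otherwise there would be a nonzero real solution of
$$a'=ks^{k-1}n,\qquad n'=2s'a,\qquad n=s\sigma,$$
with the same bounds.

As $x\to-\infty$, $n$ has a limit because $s'$ is integrable. The limit is zero because $a$ is bounded. For $x<0$ we have $(an)'=ks^{k-1}n^2+2s'a^2>0$. We may therefore assume that $a,n>0$ on $(-\infty,0]$.

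Put $H=s'a+fn$. Then $H'=-ya$ and $H(\pm\infty)=0$, so
$$\int_{\mathbb R}ya\,dx=0.\tag{S12}$$
For $x>0$, the function $N=2H-n/x$ satisfies
$$
N=xy\Big(\frac n{xy}\Big)',\qquad N'=\frac n{x^2},\qquad N(+\infty)=0 .
$$
If $n$ had a first zero $x_0>0$, then $N(x_0)=n'(x_0)<0$. Both $n/(xy)$ and $N$ would decrease from then on, contradicting $N(+\infty)=0$. So $n>0$ and $a>0$ everywhere, contradicting (S12). This proves the claim.

Now $(yj)'=-d^2b\,y'$, and $yj\to0$ at $\pm\infty$. So $j=-d^2b$ on both sides, and the nonzero limit must have $b\ne0$. It follows that $|Z(r_1\pm)|\le C|b(r_1)|$ for all matched solutions when $R$ is large. This gives uniqueness, analyticity by Cramer's rule, and the stated limits. ∎

The number $-i\nu$ is an eigenvalue exactly when $j$ has no jump at $r_1$. Lemma 3 shows that the jump vanishes at leading order for every $\Lambda$. We extract the next order from an exact identity.

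*Proof of Theorem 1.* Put $\tilde P=P'-P/(2r)$, $\tilde M=M'-M/(2r)$ and $F=Pm_--Mp_-$. Equations (2) and (3) give
$$
\begin{aligned}
(\tilde Pm_+-\tilde Mp_+)'&=\frac{P-M}{2r^2}(p_++m_+)+\beta\tilde Pp_--\alpha\tilde Mm_-,\\
(Pp_-)'&=2P'p_-+AF+\alpha Pm_+,\\
F'&=\beta Pp_+-\alpha Mm_+ .
\end{aligned}
$$
In the first line, the terms containing $f'$ and $w$ cancel because $\tilde PM+\tilde MP=rs'$. Since $\beta\neq0$, we can define
$$
D=2(\tilde Pm_+-\tilde Mp_+)-\beta Pp_--\frac F{r^2\beta}.
$$
Then
$$
D'=\frac\nu rPp_--\Big[\beta A+\Big(\frac1{r^2\beta}\Big)'\Big]F+\mathcal R,\tag{S13}
$$
$$
\mathcal R=\frac{(P-M)m_+-Mp_+}{r^2}+\frac{\alpha Mm_+}{r^2\beta}-\alpha\beta Pm_+-2\alpha\tilde Mm_- .
$$

Apply this to the solution of Lemma 3 on $r\ge z_0R$. There $|\alpha|\le C/R$ and $c/R\le|\beta|\le C/R$, so
$$
|\mathcal R|\le\frac{Cr}{R^2}\Big[s(|a|+|\sigma|)+\Big(s|f|+|x|y+\frac sr\Big)|j|\Big].
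$$
Lemmas 1 and 2 and (S11) give $\int|\mathcal R|\,dr=O(R^{-1}\ln R)$, $D(z_0R)=O(1/R)$ and $D(\infty)=0$.

Next, $Pp_-=2r^2yb$ and $F=2r^2y(j-b/\rho)$. The first two terms of (S13) are thus bounded by $Cz^2y(|b|+|j|)$. By Lemma 1(b,e), their integral over $|x|>L'$ tends to zero as $L'\to\infty$, uniformly in $R$. For bounded $x$, Lemma 3 shows that their sum converges to
$$
2y\Big[\Lambda+\Big(-d+\frac{2\Lambda-q}{d^2}\Big)d^2\Big]=-2y\,(d^3-3d-2q).
$$
Integrating (S13) on both sides of $r_1$, we obtain
$$
D(r_1+)-D(r_1-)\ \longrightarrow\ 2\,(d^3-3d-2q)\int_{\mathbb R}y\,dx,\tag{S14}
$$
locally uniformly in $\operatorname{Im}\Lambda>0$. Here $y$ is the limiting profile, whose integral is finite and positive.

The left side of (S14) is analytic in $\Lambda$ and is a nonzero multiple of the jump of $j$. Its zeros therefore give exactly the eigenvalues. The substitution $d=2\cosh\zeta$ turns the cubic into $\cosh3\zeta=q$. Its only root in the upper half-plane is the simple root
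$$d=-\cosh\gamma_q+i\sqrt3\sinh\gamma_q.$$
Hurwitz's theorem and $\lambda=-2i\omega(q+d)$ complete the proof. ∎

## V. Dynamics

We use the following theorem of Henry, Perez and Wreszinski [14]. If a map on a Banach space has the form $L\zeta+O(\|\zeta\|^2)$ near $0$, where $L$ is bounded with spectral radius greater than one, then $0$ is an unstable fixed point.

For integer $k$, the flow of (1) is smooth in $H^2$. It preserves the symmetry class in which $\psi_1$ is even and $\psi_2$ is odd. This class contains $\phi$ and the $q=\pm2$ eigenfunctions, which lie in $H^2$ by elliptic regularity.

Within this class, consider the slice $\operatorname{Im}\langle\phi,\psi\rangle=0$. Compose the time-one map with the phase rotation that makes $\langle\phi,\psi\rangle$ positive. This gives a smooth map of the slice near its fixed point $\phi$. Its differential is the linearized time-one map modulo $\mathbb Ri\phi$, which by Theorem 1 has an eigenvalue $e^\lambda$ of modulus greater than one. So $\phi$ is unstable modulo phase rotations.

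Finally, a symmetric spinor close to $e^{i\gamma}\phi(\cdot-x_0)$ is equally close to $e^{i\gamma}\phi(\cdot+x_0)$, which forces $x_0$ to be small. Allowing translations therefore does not restore stability. This proves the Corollary. ∎

## VI. Vortices of large vorticity

### A. Line waves

Freeze $\kappa/r=\ell\in(0,\omega)$ in (2) and drop the factor $\sqrt r$, so that $s=PM$. Put $\mu=\sqrt{\omega^2-\ell^2}$ and $e^\chi=(\omega+\ell)/\mu$. The boost $(P,M)=(e^{\chi/2}P_0,e^{-\chi/2}M_0)$ reduces the system to the case $A=\mu$, $B=-\mu$.

Up to translation, its only positive solution decaying at $-\infty$ is the homoclinic orbit $\varphi=(P_0,M_0)^T$ on the curve $\mu(P_0^2+M_0^2)=2G(s)$. Reflection in $x$ exchanges $P_0$ and $M_0$. Define
$$
Q(\mu)=\int P_0^2=\int M_0^2,\qquad T(\mu)=\int(G-sf)=\frac k{k+1}\int s^{k+1}.
$$
Since $s^k<k+1$, we have $0<T\le kQ$. It is well known that $Q'<0$ for $k\le2$. To check this, use $\Gamma=G/s=\mu+(1-\mu)\zeta$ as the integration variable:
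$$
Q=C_k(1-\mu)^{\frac1k-\frac12}\int_0^1\frac{\Gamma/\mu}{\sqrt{\Gamma+\mu}}\,\zeta^{-\frac12}(1-\zeta)^{\frac1k-1}d\zeta .
$$
Here $\Gamma/\mu$ decreases and $\Gamma+\mu$ increases with $\mu$.

### B. Existence

The function $\mathcal M(\ell)=T-\ell^2Q/\mu$ is positive near $\ell=0$ and negative near $\ell=\omega$. Choose $\ell_1<\ell_2$ with $\mathcal M(\ell_1)>0>\mathcal M(\ell_2)$.

Consider the regular solution with $v\sim\epsilon r^S$, $\epsilon>0$. While $f>\omega$, we have $(r^{S+1}u)'<0$, so $\rho<1$. Then (S1) gives $s'/s\ge2S/r$ and $\rho'\ge\omega-2\rho$. Thus $f$ first reaches $\omega$ transversally at a radius $r_\epsilon$, and
$$
\omega/2\le\rho\le1,\qquad s\le(r/r_\epsilon)^{2S}\qquad(r\le r_\epsilon).\tag{S15}
$$
The radius $r_\epsilon$ is continuous in $\epsilon$. It tends to $\infty$ as $\epsilon\to0$ and to $0$ as $\epsilon\to\infty$. Choose a compact interval $J$ of values of $\epsilon$ on which $\ell=\kappa/r_\epsilon$ lies in $[\ell_1,\ell_2]$ and takes the values $\ell_1,\ell_2$ at the endpoints.

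In this section $x=r-r_\epsilon$. By (S15) and compactness, $(v+u,v-u)$ approaches the line wave with parameter $\ell$ as $S\to\infty$, locally uniformly in $x$ and uniformly on $J$. The function
$$
\mathcal H=r\big(G+\tfrac12sW\big)\quad\text{satisfies}\quad \mathcal H(0)=0,\qquad \mathcal H'=G-sf-\frac{\kappa s}{2r}\Big(\rho-\frac1\rho\Big).
$$
Along the line wave, the last expression integrates to $\mathcal M(\ell)$. Also, along the line wave, $\tau=-B\rho$ tends to $1+\sqrt{1-\mu^2}$ as $x\to+\infty$. So if $L$ and then $S$ are large, at $x=L$ the value of $s$ is small, $1<\tau<2$, and $\mathcal H$ is close to $\mathcal M(\ell)$.

For $x\ge L$ we have $0<A|B|<\omega^2$ and
$$
\tau'=\tau\big(\tau-2f+|B|'/|B|\big)+A|B|,\qquad
\mathcal H=\frac{rs}2\Big(\frac{2G}s-\tau-\frac{A|B|}\tau\Big),
$$
where $0<|B|'/|B|=O(1/S)$. While $1\le\tau\le2$, the functions $\rho^{\pm1}$ are bounded and $s'/s\le\omega^2-1$. Hence $s$ stays small and $\mathcal H$ stays close to $\mathcal M(\ell)$.

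At $\tau=1$ we have $\tau'<0$ and $\mathcal H>0$. At $\tau=2$ we have $\tau'>0$ and $\mathcal H<0$. The two sets of $\epsilon\in J$ for which the solution first exits through $\tau=1$ or through $\tau=2$ are therefore open and disjoint. Each omits one endpoint of $J$.

Since $J$ is connected, some solution never exits. It is a vortex with $s\le Ce^{-c|x|}$ and $\rho^{\pm1}\le C$, uniformly in $S$.

### C. Instability

We first show that the line waves are transversely unstable. For cubic waves at rest this is due to Pelinovsky and Shimabukuro [9], and we use the same long-wave expansion.

Freeze also $q/r=\xi$ in (3). The boost replaces $(\alpha,\beta)$ by $(e^{-\chi}\alpha,e^{\chi}\beta)=(\xi_0+\nu_0,\xi_0-\nu_0)$. The system becomes
$$
L_+U_+=KU_-,\qquad L_-U_-=KU_+,\qquad K=\xi_0\sigma_3-\nu_0,
$$
where $U_\pm=(p_\pm,m_\pm)^T$, the $\sigma_i$ are the Pauli matrices, and
$$
L_-\binom pm=\binom{m'-fm+\mu p}{-p'-fp+\mu m},\qquad L_+=L_-+ks^{k-1}(\sigma_1\varphi)(\sigma_1\varphi)^T .
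$$
The operators $L_-$ and $L_+$ are self-adjoint and Fredholm, with kernels spanned by $\varphi$ and $\varphi'$ respectively. Direct computation gives
$$
L_+\partial_\mu\varphi=-\varphi,\qquad L_+\sigma_3\varphi=2\mu\sigma_3\varphi,\qquad L_-\sigma_1\varphi=2\sigma_3\varphi' .
$$
In the bilinear $L^2$ pairing, $\langle K\varphi,\varphi'\rangle=0$. Lyapunov–Schmidt reduction near $(\xi_0,\nu_0)=0$ therefore gives an analytic $2\times2$ matrix that starts at second order. Its second-order part is diagonal, with entries
$$
\langle L_+^{-1}K\varphi,K\varphi\rangle=\frac Q\mu\xi_0^2-Q'\nu_0^2
\qquad\text{and}\qquad
\langle L_-^{-1}K\varphi',K\varphi'\rangle .
$$
The first form is positive definite. The second is not identically zero, since it equals $T\xi_0^2$ when $\nu_0=0$.

The determinant thus begins with a nonzero real quartic form that has a definite quadratic factor. This property survives the real linear change back to $(\xi,\nu)$. By Hurwitz's theorem, for small $\xi>0$ there is an eigenvalue $\nu=\xi(\zeta+o(1))$ with $\operatorname{Im}\zeta>0$. The expansion is uniform for $\ell\in[\ell_1,\ell_2]$.

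We now transfer this eigenvalue to the vortices. Take any sequence with $S\to\infty$, $\kappa/r_\epsilon\to\ell$ and $q/r_\epsilon\to\xi$. Write (3) as $(\mathcal D_S+\mathcal V_S-\nu)U=0$. Here $\mathcal D_S$ is the self-adjoint operator obtained by setting $f=1$ and $w=0$. Extend both $\mathcal D_S$ and the potential $\mathcal V_S$ by zero to $x<-r_\epsilon$.

By part B, $\mathcal V_S$ converges uniformly to the decaying potential $\mathcal V$ of the line wave. The operators $\mathcal D_S$ converge on the core $C_0^\infty(\mathbb R)$ to the constant-coefficient operator $\mathcal D$, and hence in the strong resolvent sense.

If $U_S\rightharpoonup U$ in $L^2$, then $(\mathcal D_S-\nu)^{-1}U_S$ converges weakly to $(\mathcal D-\nu)^{-1}U$ and is bounded in $H^1_{\rm loc}$. It therefore converges in $L^2_{\rm loc}$. It follows that
$$
1+\mathcal V_S(\mathcal D_S-\nu)^{-1}\longrightarrow1+\mathcal V(\mathcal D-\nu)^{-1}
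$$
in operator norm, locally uniformly in $\operatorname{Im}\nu>0$.

The limit is an analytic Fredholm family that is invertible for large $\operatorname{Im}\nu$, so its singular points are isolated. Each is a limit of singular points of the approximating families. Otherwise the maximum principle would bound their inverses on a small disc around it.

Finally, choose $0<c_1<c_2$ small. For $q\in[c_1S,c_2S]$, every limit $\xi$ lies in a compact interval on which the line waves have an eigenvalue with $\operatorname{Im}\nu\ge2c_3>0$. Since the sequence was arbitrary, Theorem 2 follows. ∎
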